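# Eigenspace Pricing for Optimal Online Mixed Packing and Covering Semidefinite Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *online mixed packing and covering* with a semidefinite packing constraint. Positive semidefinite matrices $P_1,\dots,P_n\in\mathbb R^{d\times d}$ are given, and covering constraints arrive one at a time. The goal is to maintain a feasible, nondecreasing vector $x$ while keeping the largest eigenvalue of $\sum_i x_iP_i$ small. For linear covering constraints with at most $\Delta$ nonzero coefficients, we show that the optimal competitive ratio is
$$\Theta\Big(\log\Delta\cdot\log d\cdot\min\big\{\log d,\sqrt{\log\Delta}\big\}\Big)$$
for all $\Delta,d\ge2$. The upper bound is attained by a deterministic algorithm, and the lower bound holds for randomized algorithms. For $\Delta=d$ the ratio is $\Theta(\log^{5/2}d)$, compared with $\Theta(\log^2d)$ for linear programs. With $n$ in place of $\Delta$, the upper bound extends to arbitrary convex covering constraints, including semidefinite ones.

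## 1 Introduction

We study online resource allocation when the resource is spectral, and ask: *how much harder is it to respect one matrix inequality online than to respect $d$ linear inequalities?*

**The problem.** We are given nonzero positive semidefinite (PSD) matrices $P_1,\dots,P_n\in\mathbb R^{d\times d}$, and we write $P(x)=\sum_ix_iP_i$. In round $t$ a constraint $\langle a_t,x\rangle\ge1$ arrives, where $a_t\ge0$ has at most $\Delta$ nonzero entries. The algorithm must satisfy it by increasing coordinates of $x$, which starts at $0$. Its cost is the spectral norm $\|P(x)\|$. We compare this with $\mathrm{OPT}$, the least cost of a vector satisfying all the constraints.

For diagonal $P_i$ this is the online mixed packing and covering problem of Azar, Bhaskar, Fleischer and Panigrahi [1]. General matrices express objectives that are not a maximum of few linear functions. For example, give each edge of a graph a variable, and ask that $x$ support a unit flow between each arriving pair of terminals. Suitable $P_i$ make $\|P(x)\|$ the least $\alpha$ for which the Laplacian with edge weights $x$ is dominated by $\alpha$ times the Laplacian of the graph.

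**Upper bound.** Replacing the spectral norm by the trace gives the ratio $O(d\log\Delta)$ [4, 9]. To our knowledge, no polylogarithmic ratio was known. *We give a deterministic algorithm with ratio $O(\log\Delta\cdot\log d\cdot\min\{\log d,\sqrt{\log\Delta}\})$.* The ratio depends neither on the number of variables nor on the magnitudes of the coefficients.

**Lower bound.** We show that no algorithm does better, even with randomness and unlimited computation. Diagonal instances have ratio $\Theta(\log\Delta\cdot\log d)$, so noncommutativity costs a factor $\Theta(\min\{\log d,\sqrt{\log\Delta}\})$.

### 1.1 Why is a matrix constraint harder?

The standard approach for linear programs charges a price for each packing constraint that grows exponentially with its load. Its analysis relies on two facts, and both fail for matrices.

*Prices need not increase.* The analysis bounds every past price by the final price. The natural matrix price is $\exp(\eta P(x))$, but $A\preceq B$ does not imply $e^A\preceq e^B$.

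*Loads need not add.* Suppose a subspace has been marked as overloaded. In the diagonal case, each later piece of load falls either inside it or outside it. A general PSD matrix also has an off-diagonal block joining the subspace to its complement. If the outside load is $\tau$ and the inside load is $1$, this block can add $2\sqrt\tau$ to the largest eigenvalue. Over $\log d$ levels of overload, this produces load $\log^2d$.

### 1.2 Eigenspace pricing

We restore the first fact by pricing subspaces that can only grow. For each level $j$, we permanently remove a direction once its load exceeds $j\kappa$, where $\kappa$ is a parameter. The span of the removed directions has price $2^j$. If the dimensions of these spans halve from one level to the next, nothing is removed at level $\lfloor\log_2d\rfloor+1$, and the cost is $O(\kappa\log d)$.

We then show that the number of directions removed at level $j+1$ is bounded by the squared *Frobenius* norm of one matrix. This matrix records the load that touches the span removed at level $j$, including the off-diagonal blocks. The spectral problem thus becomes the problem of keeping a sum of vectors short in a Euclidean space.

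*Our main observation is that sparsity limits how much these vectors can reinforce each other.* Informally, suppose the optimal solution were random and we tracked its conditional mean. Our vector sum would differ from that of the optimum by a martingale. The variance of this martingale is paid for by entropy, and each relevant variable has only $O(\log\Delta)$ bits of entropy per unit of mass. This replaces the increment $\sqrt\tau$ above by $\sqrt{\log\Delta}$.

The algorithm needs no distribution. In place of the conditional mean, it uses the maximizer of a potential in which an entropy term makes a squared Euclidean distance concave.

### 1.3 Related work

**Online covering.** For linear objectives the ratio $O(\log\Delta)$ is known [4, 9]. Azar et al. [1] gave the first polylogarithmic algorithm for mixed linear programs, with a nearly matching lower bound. Convex objectives with monotone gradients were treated in [2]. Nagarajan and Shen [14] handled sums of $\ell_q$ norms and asked about more general norms. Kesselheim, Molinaro and Singla [13] answered this for norms approximated by supermodular ones, including all symmetric norms. The norm $x\mapsto\|P(x)\|$ is generally not symmetric, and we know of no such approximation for it.

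Tracking the conditional mean of the optimum is the posterior matching method of Kesselheim, Molinaro, Patton and Singla [12]. Turning a martingale inequality into a potential-based algorithm is an established technique in online learning; see [8].

**Online semidefinite programs.** Elad, Kale and Naor [7] obtained the ratio $O(\log n)$ for semidefinite *covering* constraints with a linear objective. Eghbali, Saunderson and Fazel [6] maximize concave functions on the PSD cone online. Nikolov, Tang and Ullman [16] study an online program with a matrix variable, and discuss obstacles to adapting exponential updates to it. These works do not treat a semidefinite packing constraint together with online covering constraints.

**Noncommutative martingales.** Our removed subspaces are a deterministic form of Cuculescu's projections [5]. The factor $\log^2d$ in the dense regime corresponds to the sharp dimension dependence in the matrix Carleson embedding theorem [15], and to the order $p^2$ in the noncommutative dual Doob inequality [10, 11]. Our lower bound uses triangular truncation of the Hilbert matrix, the standard source of extremal examples for those results, and a halving argument like that of [1]. The regime governed by $\sqrt{\log\Delta}$ appears to be new.

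## 2 Results and preliminaries

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. For a tuple of matrices, $\|\cdot\|_F^2$ is the sum of their squared Frobenius norms. An algorithm is *$\rho$-competitive* if $\mathbb E\|P(x)\|\le\rho\cdot\mathrm{OPT}$ on every fixed instance. We assume that instances are feasible and that the bound $\Delta$ is known.

### 2.1 Our results

**Theorem 2.1.** *For all $\Delta,d\ge2$, there is a deterministic online algorithm for $\Delta$-sparse linear covering constraints with competitive ratio*
$$O\big(\log\Delta\cdot\log d\cdot\min\{\log d,\sqrt{\log\Delta}\}\big).$$

A *convex covering constraint* is a closed convex set $C\subseteq\mathbb R^n_{\ge0}$ such that $x\in C$ and $x'\ge x$ imply $x'\in C$. Examples are the flow constraints of Section 1 and the constraints $\sum_ix_iC_i\succeq B$ with $C_i\succeq0$.

**Theorem 2.2.** *For all $n,d\ge2$, there is a deterministic online algorithm for convex covering constraints with competitive ratio*
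$$O\big(\log n\cdot\log d\cdot\min\{\log d,\sqrt{\log n}\}\big).$$

In each round, both algorithms solve $\mathrm{poly}(n,d)$ convex programs and compute $\mathrm{poly}(n,d)$ eigendecompositions. We treat these operations as exact.

**Theorem 2.3.** *For all $\Delta,d\ge2$, every randomized online algorithm for $\Delta$-sparse linear covering constraints has competitive ratio*
$$\Omega\big(\log\Delta\cdot\log d\cdot\min\{\log d,\sqrt{\log\Delta}\}\big).$$
*Moreover, for a universal constant $C$, if $\log n\ge C\log^2d$ then the ratio is $\Omega(\log n\cdot\log^2d)$ on instances with $n$ variables.*

The first statement places no restriction on $n$, and shows that Theorem 2.1 is optimal for every $\Delta$ and $d$. The second shows that Theorem 2.2 is optimal when $\log n\ge C\log^2d$. We do not determine the optimal dependence on $n$ below that range.

### 2.2 A Cauchy–Schwarz inequality

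The following is a standard operator form of Cauchy–Schwarz.

**Lemma 2.4.** *Let $M_r\succeq0$ and $G_r$ be $d\times d$ matrices, let $\alpha_r\in\mathbb R$, and let $\beta_r>0$. Then*
$$\Big\|\sum_r\alpha_rM_rG_r\Big\|_F^2\le\Big\|\sum_r\beta_rM_r\Big\|\cdot\sum_r\frac{\alpha_r^2}{\beta_r}\operatorname{tr}(G_r^\top M_rG_r).$$

*Proof.* The sum on the left equals $UV$, where $U$ is the block row with blocks $\beta_r^{1/2}M_r^{1/2}$ and $V$ is the block column with blocks $\alpha_r\beta_r^{-1/2}M_r^{1/2}G_r$. Now use $\|UV\|_F^2\le\|UU^\top\|\,\|V\|_F^2$. ∎

## 3 An algorithm for tracking nested convex sets

Both upper bounds reduce to one problem. Assume $\|P_i\|\le1$ for all $i$, and let
$$K_0=\{y\in[0,1]^n:P(y)\preceq I\}.$$
Nonempty compact convex sets $K_0\supseteq K_1\supseteq K_2\supseteq\cdots$ arrive online. After each arrival, we must approximately dominate some point of the current set.

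Fix $D\ge3$, and put
$$s=\ln D,\qquad\lambda=1+3\ln(D+1),\qquad L=\lfloor\log_2d\rfloor+1,\qquad\kappa=384\,\lambda\min\{L,\sqrt s\}.$$
Note that $s,\lambda\ge1$ and $d<2^L\le2d$.

**Theorem 3.1.** *There is a deterministic online algorithm maintaining a nondecreasing vector $x\ge0$ such that:*

- *after $K_t$ is processed, some $y\in K_t$ satisfies $y_i\le x_i+1/D$ for all $i$, and*
- *at all times, $\|P(x)\|\le L\kappa$.*

### 3.1 Geometric lemmas

Let $A_1,A_2,\dots$ be PSD matrices with $\|A_k\|\le1$, and let $N_k=A_1+\dots+A_k$. We define subspaces $S_j^k$ for levels $j=0,\dots,L$.

At level $0$, set $S_0^k=\{0\}$ for all $k$. For $j\ge1$, set $S_j^0=\mathbb R^d$. To obtain $S_j^k$, compress $N_k$ to $S_j^{k-1}$ and choose an orthonormal eigenbasis of the compression. The basis vectors with eigenvalue greater than $j\kappa$ are *removed from level $j$ at step $k$*. The others span $S_j^k$.

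Let $Q_j^k$ be the orthogonal projection onto $S_j^k$, and let $E_j^k=I-Q_j^k$. Thus $E_0^k=I$, and $E_j^k$ is nondecreasing in $k$. For $j\ge1$, the vectors removed from level $j$ up to step $k$ form an orthonormal basis of the range of $E_j^k$.

The first lemma bounds the load that avoids the removed directions.

**Lemma 3.2.** *For all $j$ and $k$, we have $\sum_{r\le k}Q_j^{r-1}A_rQ_j^{r-1}\preceq(j\kappa+1)I$.*

*Proof.* This is trivial for $j=0$. Fix $j\ge1$, drop it from the subscripts, and call the sum $B_k$. We show by induction that
$$B_k=Q^kN_kQ^k+R_k,\qquad0\preceq R_k\preceq(j\kappa+1)E^k.$$
This suffices, since $Q^kN_kQ^k\preceq j\kappa Q^k$ by construction.

The case $k=0$ is clear. By the induction hypothesis,
$$B_k=Q^{k-1}N_kQ^{k-1}+R_{k-1}.$$
The first term has norm at most $j\kappa+1$, because $\|A_k\|\le1$. It splits along its eigenspaces into $Q^kN_kQ^k$ and a part supported on the vectors removed at step $k$. These vectors are orthogonal to the range of $E^{k-1}$, so adding this part to $R_{k-1}$ gives a valid $R_k$. ∎

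The second lemma counts the removed directions. For $0\le j<L$, let
$$X_j^k=\sum_{r\le k}A_rE_j^{r-1}Q_{j+1}^{r-1}.$$

**Lemma 3.3.** *We have $\operatorname{rank}E_{j+1}^k\le16\|X_j^k\|_F^2/\kappa^2$.*

*Proof.* Let $v$ be removed from level $j+1$ at step $t\le k$. Then $Q_{j+1}^{r-1}v$ equals $v$ for $r\le t$ and $0$ for $r>t$. Therefore
$$X_j^kv=\sum_{r\le t}A_rE_j^{r-1}v.$$
For complementary projections $Q,E$ and any $A\succeq0$,
$$A=QAQ+AE+EA-EAE\preceq QAQ+AE+EA.$$
Apply this to each $A_r$ with $E=E_j^{r-1}$, sum over $r\le t$, and use Lemma 3.2. We obtain
$$(j+1)\kappa<v^\top N_tv\le j\kappa+1+2v^\top X_j^kv.$$
Hence $v^\top X_j^kv\ge(\kappa-1)/2\ge\kappa/4$, and so $\|X_j^kv\|_2\ge\kappa/4$. The removed vectors are orthonormal, so summing the squares over them proves the claim. ∎

### 3.2 Algorithm description

The algorithm makes a sequence of small *purchases*. Let
$$G=16n\lambda sd^2,\qquad\mu=\frac1{n^2\lambda G^2}.$$
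Purchase $k$ chooses an index $i_k$ and a weight $w_k\in[1/D,1]$, and adds $\mu w_k$ to $x_{i_k}$. We run the construction of Section 3.1 with $A_k=\mu w_kP_{i_k}$, so that $N_k=P(x)$ after $k$ purchases.

With purchase $k$ we associate a tuple of matrices $z_k$ and a price $c_k$:
$$z_k=\Big(2^{j/2}P_{i_k}E_j^{k-1}Q_{j+1}^{k-1}\Big)_{j=0}^{L-1},\qquad c_k=\sum_{j=0}^{L-1}2^j\operatorname{tr}\big(P_{i_k}E_j^{k-1}\big).$$
Apply Lemma 2.4 to each component, using $\operatorname{tr}(QEPEQ)\le\operatorname{tr}(PE)$ for projections $E,Q$ and $P\succeq0$. For real $\alpha_r$ and positive $\beta_r$, this gives
$$\Big\|\sum_r\alpha_rz_r\Big\|_F^2\le\Big\|\sum_r\beta_rP_{i_r}\Big\|\cdot\sum_r\frac{\alpha_r^2}{\beta_r}c_r.\tag{1}$$
Terms with $\alpha_r=\beta_r=0$ may be omitted.

Let $\varphi(u)=u(2s+\ln u)$, with $\varphi(0)=0$. After $k$ purchases, the potential of a point $y\in K_0$ is
$$\Phi_k(y)=\Big\|\sum_{r\le k}\mu(w_r-y_{i_r})z_r\Big\|_F^2+2\lambda\sum_{r\le k}\mu c_r\big(\varphi(w_r)-\varphi(y_{i_r})\big)-\frac{\|y\|_2^2}{n}.$$
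The first two terms compare our purchases with the same purchases made at the weights given by $y$. The last term serves only to control discretization error.

> **Algorithm 1: EigenspacePricing**
>
> Start with $x=0$ and $k=0$. When $K_t$ arrives:
>
> 1. Let $y$ maximize $\Phi_k$ over $K_t$.
> 2. If no index $i$ has both $y_i>x_i$ and $y_i\ge1/D$, end the round.
> 3. Otherwise, choose such an $i$. Increment $k$, set $i_k=i$ and $w_k=y_i$, and add $\mu w_k$ to $x_i$.
> 4. Record $z_k$ and $c_k$, update the subspaces, and return to Step 1.

### 3.3 Correctness of EigenspacePricing

We begin by bounding the number of purchases.

**Lemma 3.4.** *Each index is purchased at most $\lambda/\mu$ times. Consequently, for every $y\in K_0$ and every $k$,*
$$\sum_{r\le k}\mu y_{i_r}P_{i_r}\preceq\lambda I.\tag{2}$$

*Proof.* A purchase of $i$ has weight at least $\max\{x_i,1/D\}\ge(x_i+1/D)/2$. It therefore multiplies $x_i+1/D$ by at least $1+\mu/2\ge e^{\mu/3}$. Before each purchase we have $x_i<1$. So if $i$ is purchased $m$ times, then $e^{(m-1)\mu/3}\le D+1$, which gives $m\mu\le\lambda$. The left side of (2) is then at most $\lambda P(y)\preceq\lambda I$. ∎

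In particular, every round ends. Define
$$X^k=\sum_{r\le k}\mu w_rz_r=\big(2^{j/2}X_j^k\big)_{j=0}^{L-1},\qquad W_k=\sum_{j=0}^L2^j\operatorname{rank}E_j^k.$$
The main lemma bounds both our total price and our vector sum in terms of $W_k$.

**Lemma 3.5.** *After any number $k$ of purchases,*
$$\sum_{r\le k}\mu w_rc_r\le3\lambda W_k\qquad\text{and}\qquad\|X^k\|_F^2\le12\lambda^2sW_k.$$

Before proving it, we deduce the theorem.

*Proof of Theorem 3.1 given Lemma 3.5.* The first property follows from the stopping rule in Step 2.

For the second, suppose that $k$ is the first purchase after which $\|N_k\|>L\kappa$. Then $S_L^{k-1}=\mathbb R^d$, so a vector is removed from level $L$ at step $k$. Hence
$$W_k\ge d+2^L>2d.\tag{3}$$
Also $\|N_k\|\le L\kappa+1\le2L\kappa$. Applying (1) with $\alpha_r=\beta_r=\mu w_r$, together with the first bound of Lemma 3.5, gives $\|X^k\|_F^2\le6\lambda L\kappa W_k$. Combining this with the second bound of that lemma,
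$$\|X^k\|_F^2\le\min\{6\lambda L\kappa,\ 12\lambda^2s\}\cdot W_k\le\frac{\kappa^2}{64}W_k.$$
The last step uses the first entry of the minimum if $\kappa=384\lambda L$, and the second if $\kappa=384\lambda\sqrt s$. By Lemma 3.3,
$$W_k-d=\sum_{j=0}^{L-1}2^{j+1}\operatorname{rank}E_{j+1}^k\le\frac{32}{\kappa^2}\|X^k\|_F^2\le\frac{W_k}2.$$
Thus $W_k\le2d$, contradicting (3). ∎

The proof of Lemma 3.5 rests on two claims. The first says that the entropy term outweighs the convexity of the squared norm. It also shows that Step 1 is a convex program.

**Claim 3.6.** *The function $\Phi_k(y)+\|y\|_2^2/n$ is concave on $K_0$. Hence, if $y$ maximizes $\Phi_k$ over a convex set $K\subseteq K_0$, then*
$$\Phi_k(y')\le\Phi_k(y)-\|y'-y\|_2^2/n\qquad\text{for all }y'\in K.$$

*Proof.* Consider an interior point $y$ of a segment in $K_0$ with direction $\delta$. If $\delta_i\ne0$ then $y_i>0$. Since $\varphi''(u)=1/u$, the second derivative along the segment is
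$$2\Big\|\sum_r\mu\delta_{i_r}z_r\Big\|_F^2-2\lambda\sum_r\mu c_r\frac{\delta_{i_r}^2}{y_{i_r}},$$
where we sum over those $r\le k$ with $\delta_{i_r}\ne0$. This is nonpositive by (1), with $\alpha_r=\mu\delta_{i_r}$ and $\beta_r=\mu y_{i_r}$, and by (2). Continuity extends concavity to the endpoints.

For the second statement, concavity gives, for $0<\theta<1$,
$$\Phi_k(y)\ge\Phi_k\big((1-\theta)y+\theta y'\big)\ge(1-\theta)\Phi_k(y)+\theta\Phi_k(y')+\theta(1-\theta)\frac{\|y'-y\|_2^2}{n}.$$
Subtract $\Phi_k(y)$, divide by $\theta$, and let $\theta\to0$. ∎

The second claim uses the choice of weights. The terms added by a purchase vanish at the current maximizer, so the maximum barely moves.

**Claim 3.7.** *At all times, the maximum of the current potential over the current set is at most $1$.*

*Proof.* Initially the maximum is at most $0$, and shrinking the set cannot increase it. Consider purchase $k$, made at the maximizer $y$ of $\Phi_{k-1}$ over the current set $K$. Fix $y'\in K$, and let
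$$\delta=|w_k-y'_{i_k}|=|y_{i_k}-y'_{i_k}|.$$

For every $r$ we have $c_r\le2^Ld\le2d^2$, and (1) gives $\|z_r\|_F^2\le c_r\le 2d^2$. There are at most $n\lambda/\mu$ purchases, so the tuple in the first term of the potential always has norm at most $\sqrt2\,n\lambda d$. At $y'$, the purchase changes this tuple by at most $\sqrt2\,d\mu\delta$ in norm. It therefore increases the first term by at most $4n\lambda d^2\mu\delta$.

Since $w_k\in[1/D,1]$, we have $0\le\varphi'(w_k)=2s+1+\ln w_k\le3s$. Convexity of $\varphi$ gives $\varphi(w_k)-\varphi(y'_{i_k})\le3s\delta$. So the second term increases by at most $12\lambda sd^2\mu\delta$.

Together with Claim 3.6, these bounds give
$$\Phi_k(y')\le\Phi_{k-1}(y')+G\mu\delta\le\Phi_{k-1}(y)-\frac{\delta^2}n+G\mu\delta\le\Phi_{k-1}(y)+\frac{nG^2\mu^2}4.$$
Over all purchases, the total increase is at most $n^2\lambda G^2\mu/4=1/4$. ∎

*Proof of Lemma 3.5.* Take any $y$ in the current set, and write
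$$Z=\sum_{r\le k}\mu y_{i_r}z_r,\qquad c(y)=\sum_{r\le k}\mu y_{i_r}c_r,\qquad c(w)=\sum_{r\le k}\mu w_rc_r.$$
Since $E_j^{r-1}\preceq E_j^k$ for $r\le k$, inequality (2) gives
$$c(y)\le\sum_{j=0}^{L-1}2^j\operatorname{tr}\Big(E_j^k\sum_{r\le k}\mu y_{i_r}P_{i_r}\Big)\le\lambda W_k.$$
By (1) and (2), it follows that $\|Z\|_F^2\le\lambda c(y)\le\lambda^2W_k$.

We have $\varphi(u)\le2su$ on $[0,1]$, and $\varphi(u)\ge su$ on $[1/D,1]$. Claim 3.7 and $\|y\|_2^2\le n$ therefore imply
$$\|X^k-Z\|_F^2+2\lambda s\,c(w)\le4\lambda s\,c(y)+2\le6\lambda^2sW_k.$$
This gives $c(w)\le3\lambda W_k$. It also gives
$$\|X^k\|_F^2\le\big(\sqrt{6s}+1\big)^2\lambda^2W_k\le12\lambda^2sW_k.\qquad∎$$

**Remark 3.8.** If all $P_i$ are diagonal, we may take $\kappa=48\lambda$. In that case the removed vectors can be chosen to be coordinate vectors, and each $X_j^k$ is diagonal and nonnegative. The proof of Lemma 3.3 then gives $\operatorname{rank}E_{j+1}^k\le4\operatorname{tr}(X_j^k)/\kappa$. Lemma 3.5 does not depend on the value of $\kappa$, and gives $\sum_j2^j\operatorname{tr}X_j^k\le c(w)\le3\lambda W_k$. Hence $W_k-d\le W_k/2$ as before. With the reduction below, this yields the ratio $O(\log\Delta\cdot\log d)$ for linear programs.

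## 4 Putting it all together

Rescale the variables so that $\|P_i\|=1$, which does not affect sparsity. Then $x_i\le\|P(x)\|$ for all $x\ge0$, so optimal solutions exist.

It suffices to achieve cost $\rho$ under the promise $\mathrm{OPT}\le1$. To see this, let $\mathrm{OPT}_t$ be the optimum for the first $t$ constraints. While $\mathrm{OPT}_t=0$, the zero vector is feasible. Afterwards, let $\Gamma$ be the least power of two with $\Gamma\ge\mathrm{OPT}_t$. Whenever $\Gamma$ changes, start a new copy of the algorithm on all constraints seen so far, with the variables scaled by $\Gamma$. Output the sum of the vectors of all copies. This sum is nondecreasing and feasible, and its cost is at most $\rho\sum\Gamma\le4\rho\cdot\mathrm{OPT}$.

From now on, fix a feasible $x^*$ with $P(x^*)\preceq I$. In particular, $x^*\in[0,1]^n$.

### 4.1 Proof of Theorem 2.2

Let $K_t$ be the intersection of $K_0$ with the first $t$ constraints. It contains $x^*$. Run Algorithm 1 with $D=\max\{n,3\}$, and output $x+D^{-1}\mathbf 1$. This vector dominates a point of $K_t$, so it is feasible. Its cost is at most $L\kappa+n/D\le L\kappa+1$. ∎

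### 4.2 Proof of Theorem 2.1

We want to take $D=O(\Delta)$. For this we split each variable by scale, so that every constraint has small coefficients.

Let $q=\lceil\log_2n\rceil$. Introduce a variable for each pair $(i,l)$ with $0\le l\le q$, and give it the matrix $\widetilde P_{i,l}=2^{-l-1}P_i$. Define $y^*_{i,l}=1$ if $x_i^*\ge2^{-l}$, and $y^*_{i,l}=0$ otherwise. Then $\sum_l2^{-l}y^*_{i,l}\le2x_i^*$, and so $\widetilde P(y^*)\preceq I$.

Our output will always be at least $4/n$ in every coordinate. We may therefore ignore constraints $a$ with $\|a\|_1\ge n/4$. For every other constraint, define
$$\tilde a_{i,l}=\begin{cases}a_i2^{-l}&\text{if }a_i2^{-l}\le1,\\0&\text{otherwise.}\end{cases}$$
Summing a geometric series for each $i$ gives $\|\tilde a\|_1\le2\Delta$.

**Claim 4.1.** *We have $\langle\tilde a,y^*\rangle\ge1/4$.*

*Proof.* The indices with $x_i^*<1/n$ contribute less than $1/4$ to $\langle a,x^*\rangle$, so the others contribute at least $3/4$. For each of the others, let $l(i)$ be the least $l$ with $y^*_{i,l}=1$. Then $2^{-l(i)}\ge x_i^*/2$.

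If $a_i2^{-l(i)}\le1$ for all these indices, then $\langle\tilde a,y^*\rangle\ge3/8$. Otherwise, take an $i$ with $a_i2^{-l(i)}>1$. Since $a_i2^{-q}<1/4$, some $l$ with $l(i)<l\le q$ has $a_i2^{-l}\in(1/2,1]$. This pair alone contributes more than $1/2$. ∎

Let $K_t$ consist of the vectors $y$ with entries in $[0,1]$ that satisfy $\widetilde P(y)\preceq I$ and all constraints $\langle\tilde a,y\rangle\ge1/4$ generated so far. It contains $y^*$. Run Algorithm 1 on these sets with $D=16\Delta$, and call its vector $\tilde x$. By Theorem 3.1, each generated constraint satisfies
$$\langle\tilde a,\tilde x\rangle\ge\frac14-\frac{2\Delta}D=\frac18.$$
Output
$$x_i=\frac4n+8\sum_{l=0}^q2^{-l}\tilde x_{i,l}.$$
Then $\langle a,x\rangle\ge8\langle\tilde a,\tilde x\rangle\ge1$, and $\|P(x)\|\le4+16L\kappa$. Since $\lambda$ and $s$ are $O(\log\Delta)$, this is the claimed bound. ∎

## 5 A matching lower bound

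We first show how to build hard instances from a small random gadget. We then construct a gadget from a sparsified Hilbert matrix.

### 5.1 Gadgets and their composition

**Definition 5.1.** A *$(b,q,R,B)$-gadget* consists of the following objects on a finite probability space with a filtration $(\mathcal F_k)$:

- a random unit vector $u\in\mathbb R^b$;
- finitely many jobs $k$, each with an $\mathcal F_k$-measurable list of at most $q$ vectors in $\mathbb R^b$;
- for each job, a *correct* vector $v_k^*$ in its list, which need not be $\mathcal F_k$-measurable.

We require two properties.

1. Always $\sum_kv_k^*v_k^{*\top}\preceq B(I-uu^\top)$.
2. There are numbers $R_k\ge0$ with $\sum_kR_k\ge R$ such that $\mathbb E[\langle v,u\rangle^2\mid\mathcal F_k]\ge R_k$ for every $v$ in the list of job $k$.

Thus the correct choices put no load on $u$, while every choice made online puts load on $u$ in expectation.

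**Lemma 5.2.** *Suppose a $(b,q,R,B)$-gadget exists. For all integers $h\ge1$ and $p\ge0$, every randomized algorithm has competitive ratio at least $hR(1+p/2)/B$ on instances with dimension $b^h$ and sparsity $q2^p$.*

*Proof.* Run $h$ independent copies of the gadget in sequence, with unit vectors $u_1,\dots,u_h$. Consider a stage $g$ and a job $k$. For each possible value of $(u_1,\dots,u_{g-1})$, each vector $v$ that can occur in the job's list, and each string $\sigma\in\{0,1\}^p$, create a variable with matrix
$$u_1u_1^\top\otimes\dots\otimes u_{g-1}u_{g-1}^\top\otimes vv^\top\otimes I\otimes\dots\otimes I.$$
All these matrices are announced in advance.

When job $k$ of stage $g$ is reached, call a variable of this job *live* if it matches the realized $u_1,\dots,u_{g-1}$ and its vector is in the realized list. Draw a fresh uniform string $\sigma^*\in\{0,1\}^p$. For $t=0,\dots,p$, present the following constraint: the live variables whose strings agree with $\sigma^*$ in the first $t$ bits must sum to at least $1$. Each constraint has at most $q2^p$ variables.

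*The optimum.* For each job, set to $1$ the live variable with the correct vector and the string $\sigma^*$. By Property 1, the load of stage $g$ is at most $B$ times the projection
$$u_1u_1^\top\otimes\dots\otimes u_{g-1}u_{g-1}^\top\otimes(I-u_gu_g^\top)\otimes I\otimes\dots\otimes I.$$
These projections are mutually orthogonal, so $\mathrm{OPT}\le B$.

*The algorithm.* Just after constraint $t<p$ of a job, the variables in that constraint have total mass at least $1$. Bit $t+1$ of $\sigma^*$ is independent of everything seen so far. So the variables dropped by the next constraint have expected mass at least $1/2$. The dropped sets are disjoint from each other and from the last constraint. Hence, when the job ends, its live variables have expected total mass at least $1+p/2$.

Let $U=u_1\otimes\dots\otimes u_h$. A live variable of stage $g$ with vector $v$ contributes $\langle v,u_g\rangle^2$ per unit of mass to $U^\top P(x)U$. The masses at the end of job $k$ depend on the current copy of the gadget only through $\mathcal F_k$, and they never decrease. Property 2 therefore gives
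$$\mathbb E\|P(x)\|\ge\mathbb E\big[U^\top P(x)U\big]\ge hR(1+p/2).$$
Some fixed instance attains at least this average. ∎

The simplest gadget has one job with list $\{e_1,e_2\}$ and trivial $\mathcal F_1$. The vector $u$ is uniform on the list, and the correct vector is the other one. This is a $(2,2,\frac12,1)$-gadget. Taking $h=\lfloor\log_2d\rfloor$ and $p=\lfloor\log_2\Delta\rfloor-1$ gives the lower bound
$$\Omega(\log\Delta\cdot\log d),\tag{4}$$
using only diagonal matrices.

### 5.2 A sparse Hilbert gadget

We use the sparsification theorem of Batson, Spielman and Srivastava.

**Fact 5.3 ([3]).** *Let $0<\epsilon<1$. Every weighted graph on $m$ vertices, with Laplacian $\Lambda$, has a reweighted subgraph with $O(m/\epsilon^2)$ edges whose Laplacian satisfies $(1-\epsilon)\Lambda\preceq\widetilde\Lambda\preceq(1+\epsilon)\Lambda$.*

**Lemma 5.4.** *There are universal constants $B,C_1$ with the following property. For every $M\ge1$, with $H=\sum_{j=1}^M1/j$, there is a $(3M,\,2^{C_1H^2},\,H^2/24,\,B)$-gadget. It has at most $M$ jobs, and at most $2^{C_1H^2}$ different vectors can occur in each job's list over all outcomes.*

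*Proof.* Index rows by $1,\dots,3M$ and columns by $k=M+1,\dots,2M$. Define nonnegative matrices $F^-$ and $F^+$ by
$$F^-_{k-j,k}=F^+_{k+j,k}=1/j\qquad(1\le j\le M),$$
with all other entries zero. The difference $F^--F^+$ is a submatrix of a Toeplitz operator whose symbol has modulus $2\big|\sum_{j\le M}\sin(j\theta)/j\big|$. These partial sums are bounded uniformly in $M$ and $\theta$ [17]. Hence $\|F^--F^+\|=O(1)$.

*Sparsification.* View each $F^\pm$ as a weighted bipartite graph between rows and columns. Every column has weighted degree $H$, and every row has weighted degree at most $H$. So the Laplacian has norm at most $2H$.

Apply Fact 5.3 with $\epsilon=1/(2H)$. The Laplacian changes by at most $1$ in norm, and each of its diagonal entries changes by at most $1/2$. We obtain matrices $\widetilde F^\pm$ with $O(MH^2)$ nonzero entries, supported within the supports of $F^\pm$. They satisfy $\|\widetilde F^\pm-F^\pm\|\le1$, and their column sums lie in $[H-\frac12,H+\frac12]$.

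Start from $\widetilde F^--\widetilde F^+$, and set each entry $(k,k)$ so that column $k$ sums to zero. These entries have absolute value at most $1$. Then keep the sparsest $\lceil M/2\rceil$ columns. The resulting matrix $T$ satisfies $\|T\|^2\le B$, and each of its columns has at most $C_1H^2$ nonzero entries, for universal $B$ and $C_1$. Moreover, each retained column $k$ satisfies
$$\sum_iT_{ik}=0,\qquad\sum_{i\le k}T_{ik}=\sum_i\widetilde F^+_{ik}\ge H/2.\tag{5}$$

*The gadget.* Draw independent uniform signs $\varepsilon_1,\dots,\varepsilon_{3M}$. Let $\mathcal F_k$ be generated by the first $k$ signs, and let $u=\varepsilon/\sqrt{3M}$. There is one job for each retained column $k$. Its list contains all vectors $v$ with
$$v_i=\varepsilon_iT_{ik}\quad(i\le k),\qquad v_i=\pm T_{ik}\quad(i>k).$$
The correct vector has $v_i=\varepsilon_iT_{ik}$ for all $i$. Every vector that can occur is a signing of column $k$, so there are at most $2^{C_1H^2}$ of them.

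The correct vectors have total load $\operatorname{diag}(\varepsilon)\,TT^\top\operatorname{diag}(\varepsilon)$. This matrix has norm at most $B$, and it annihilates $u$ by (5). This proves Property 1.

Given $\mathcal F_k$, the later signs have mean zero. So (5) shows that every listed $v$ satisfies
$$\mathbb E[\langle v,u\rangle\mid\mathcal F_k]=\frac1{\sqrt{3M}}\sum_{i\le k}T_{ik}\ge\frac H{2\sqrt{3M}}.$$
By Jensen's inequality, we may take $R_k=H^2/(12M)$. There are at least $M/2$ jobs, which proves Property 2. ∎

### 5.3 Proof of Theorem 2.3

Let $\eta=\min\{\ln d,\sqrt{\ln\Delta}\}$, and fix a constant $\gamma\in(0,1/2]$ with $8C_1\gamma^2\le1$. If $\eta<3/\gamma$, then (4) is already the claimed bound.

Otherwise, take $M=\lfloor e^{\gamma\eta}\rfloor$ in Lemma 5.4. Then
$$\gamma\eta\le H\le2\gamma\eta,\qquad2^{C_1H^2}\le\sqrt\Delta,\qquad\ln(3M)\le2\gamma\eta\le\ln d.$$
Apply Lemma 5.2 with
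$$h=\Big\lfloor\frac{\ln d}{\ln(3M)}\Big\rfloor\ge\frac{\ln d}{4\gamma\eta},\qquad p=\Big\lfloor\frac12\log_2\Delta\Big\rfloor,$$
and pad the matrices with zeros up to dimension $d$. The sparsity is at most $\Delta$, and the competitive ratio is at least
$$\frac{\ln d}{4\gamma\eta}\cdot\frac{\gamma^2\eta^2}{24B}\cdot\frac{\log_2\Delta}4=\Omega(\eta\cdot\log d\cdot\log\Delta).$$
This proves the first statement.

For the second statement with $d\ge3$, take $M=\lfloor d/3\rfloor$, $h=1$ and $p=\lfloor\frac12\log_2n\rfloor$. The instance has at most $M2^{C_1H^2}\sqrt n$ variables. This is at most $n$ when $\log n\ge C\log^2d$ and $C$ is large enough. Lemma 5.2 then gives the ratio $\Omega(\log n\cdot\log^2d)$. For $d=2$, use the two-vector gadget with $h=1$ and $p=\lfloor\log_2n\rfloor-1$. ∎
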